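\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\um}{{\underline{m}}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Symon}{\mathbf{SyMon}}
\newcommand{\Chains}[1]{\mathbf{C}_*(#1)}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}

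\begin{document}

\title[Symmetric monoidal functors and acyclic models]
{Symmetric monoidal functors, acyclic models and fixed points of $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an acyclic models theorem for lax symmetric monoidal functors
over an arbitrary commutative ring $R$ which requires no monoidal
cotriple. Its hypothesis concerns the fixed points of $p$-groups which
permute the factors of a product of models, and it is necessary and
sufficient for the existence of symmetric monoidal resolutions in all
$R$-linear targets. It holds, over every ring, for topological spaces
with the standard simplices. For arbitrary models closed under products,
the symmetric monoidal form of the Eilenberg--MacLane theorem is true if
and only if $R$ is a $\mathbb Q$-algebra. As an application, every
symmetric monoidal chain functor which defines an ordinary homology
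theory is weakly equivalent to singular chains, through a contractible
space of equivalences.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of acyclic models of Eilenberg and MacLane \cite{EM1}
compares two functors $K,L$ from a category $\C$ to non-negative chain
complexes by means of a set $\M$ of objects of $\C$. If $K$ is
representable on $\M$ and $L$ is acyclic on $\M$, a transformation
$H_0K\to H_0L$ comes from an essentially unique transformation $K\to L$.
Barr and Beck \cite{BB} rephrased the hypotheses with a cotriple. Barr
\cite{B} weakened representability to \emph{presentability}, and obtained
the morphism $K\to L$ in a localized category.

In order to compare the chain operads defined by $K$ and $L$ one needs a
morphism of symmetric monoidal functors. Guill\'en Santos, Navarro,
Pascual and Roig construct it in \cite[Theorem 4.3.1 and \S 6]{GNPR1},
provided that one is given a cotriple on the category of symmetric
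monoidal functors which preserves weak equivalences. Presentability and
acyclicity then refer to that cotriple. The cotriple defined by a set of
models is in general not symmetric. For topological spaces they replace
it by Kleisli's cotriple of based paths, a construction which is not
available, for instance, within manifolds or schemes. Their later paper
\cite{GNPR2} places acyclic models in the framework of Cartan--Eilenberg
categories, again starting from a cotriple.

This leaves the question whether the classical hypotheses, imposed on the
underlying functors alone, are enough. Over a field of characteristic
zero, Hinich's rectification theorem (\cite{H}, see
\cite[Theorem 2.3]{CH}) allows one to pass to homotopy coherent functors,
for which the answer is a formal property of Kan extensions.
Rectification is also available over other rings when the symmetric
groups act freely, as in \cite[\S 3]{GP}. Neither result covers integral
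chains on a cartesian category, where the diagonals are fixed points. In
this paper we answer the question for every commutative ring $R$.

Call $\M$ \emph{$R$-admissible} if, for all models $m_1,\dots,m_n$, the
functors
$$
R[\C(m_1\otimes\dots\otimes m_n,-)]\qquad\text{and}\qquad
\Fp[\C(m_1\otimes\dots\otimes m_n,-)^H]
$$
are presentable. Here $p$ is any prime not invertible in $R$, and $H$ is
any non-trivial $p$-group which permutes equal factors. Our main result
is formed by theorems \ref{criterion} and \ref{lifting}. The first says
that all symmetric monoidal functors, in all $R$-linear targets, have
presentable symmetric monoidal resolutions \emph{if and only if} $\M$ is
$R$-admissible. The second says that the conclusion of
\cite[Theorem 4.3.1]{GNPR1} then holds for symmetric monoidal functors
under the classical hypotheses, and that the space of liftings is
contractible. The standard simplices are admissible in $\Top$ for every
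$R$.

Some condition of this kind is unavoidable. For each ring which is not a
$\mathbb Q$-algebra we construct a finite category, with models closed
under products, and two symmetric monoidal structures on one
representable and acyclic functor, which agree on $H_0$ and are not weakly
equivalent (theorem \ref{finite}). So the unrestricted symmetric
Eilenberg--MacLane theorem characterizes the $\mathbb Q$-algebras.
Moreover, the lifting property by itself forces the fixed point condition
for the cyclic group of order $p$ acting on $m^{\otimes p}$ (theorem
\ref{necessary}). In particular, over $\Z$ it fails for simplicial sets
with the products of simplices as models.

The resolution we use is the standard construction of the free symmetric
monoidal functor on the models. That a colocalization lifts to algebras
when free algebras preserve cellular objects is a known principle; see
White and Yau \cite{WY}, who work with transferred model and semi-model
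structures. Those are not available here, since symmetric powers of
complexes do not preserve weak equivalences. For the same reason the
theorem of \cite{GNPR1} does not apply to our cotriple. We control the
symmetric powers through fixed points, using Elmendorf's resolution
\cite{El}. The counterexamples rest on a secondary operation of Toda
bracket type; operations of a similar origin, for commutative \emph{dg}
algebras in positive characteristic, are studied by Flynn-Connolly
\cite{FC}.

As an application we characterize singular chains, over any ring, on
spaces, simplicial sets, manifolds or schemes. They are initial among
homotopy invariant symmetric monoidal functors, and the presentable such
functors are classified by commutative \emph{dg} algebras (theorem
\ref{universal}). The comparison of singular and cubical chain operads in
\cite{GNPR1} thus extends to all symmetric monoidal chain functors which
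satisfy the Eilenberg--Steenrod axioms. This is a strict, covariant
counterpart of Mandell's uniqueness theorem for cochains \cite{Ma}.

Section 2 fixes the notation and collects the properties of presentable
functors. Section 3 studies admissible models, and section 4 contains the
main result. The counterexamples are in section 5, and the applications
in sections 6 and 7.

We point out two limits of these results. We treat covariant functors and
objectwise weak equivalences only. Also, although admissibility is the
exact condition for the existence of resolutions, we do not decide
whether the lifting property alone implies it for all $p$-groups.

\section{Monoidal functors and models}

In this section we recall the notions used in the paper. Throughout, $R$
is a commutative ring, $\C$ is a locally small symmetric monoidal
category, and $\M$ is a set of objects of $\C$, called models.

\subsection{Monoidal functors}\label{tot}
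By a \emph{tensor category over $R$} we mean a cocomplete $R$-linear
abelian category $\A$, with exact direct sums, and with an $R$-bilinear
symmetric monoidal structure which preserves colimits in each variable.
We write $\Chains\A$ for its category of unbounded chain complexes, and
$\Chains R$ in the case of $R$-modules. For a set $O$ and a complex $V$,
the direct sum of copies of $V$ indexed by $O$ is denoted by $O\cdot V$.

Monoidal functors are lax: they have K\"unneth morphisms
$\kappa:FX\otimes FY\to F(X\otimes Y)$ and a unit, subject to strictly
commutative diagrams. The symmetric ones, with the monoidal natural
transformations, form a category $\Symon(\C,\Chains\A)$. Total complexes
are formed with direct sums. The shuffle map is associative, unital and
symmetric \cite{EM2}. Hence the total complex $\Tot F_\bullet$ of a
simplicial object of $\Symon(\C,\Chains\A)$ is a symmetric monoidal
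functor, and an augmentation $F_\bullet\to F$ induces a monoidal
transformation $\Tot F_\bullet\to F$ (see \cite[\S 3]{GNPR1}).

\subsection{Weak equivalences}\label{weak}
Adapting \cite{B} to unbounded complexes, we call \emph{acyclic class} a
class $\Gamma$ of acyclic complexes which contains $0$ and is closed under
homotopy equivalence, shifts, cones and direct sums. The contractible
complexes and the acyclic complexes are the extreme examples.

Such a class is closed under retracts, by the Eilenberg swindle. It
contains the total complex of any double complex whose columns are
indexed by $n\geq0$ and belong to $\Gamma$. Indeed, the total complex
$T_n$ of the first $n$ columns is an iterated cone, and the whole total
complex is homotopy equivalent to the cone of
$1-\mathrm{shift}:\bigoplus T_n\to\bigoplus T_n$.

A \emph{weak equivalence} of complexes is a morphism whose cone is in
$\Gamma$. A transformation of functors $\C\to\Chains\A$ is a \emph{weak
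equivalence} if it is one at every object, and an
\emph{$\M$-equivalence} if it is one at every model. We denote by $\Sigma$
the class of weak equivalences.

For a category $\X$ with weak equivalences, $\Map_\X$ denotes the mapping
spaces of its Dwyer--Kan localization \cite{DK}, formed in a larger
universe. Their components are the morphisms of $\X[\Sigma^{-1}]$. An
adjunction in which both functors preserve weak equivalences induces an
adjunction of the localizations \cite[\S 7.1]{Ci}.

\subsection{Presentable functors}
Put $h_Y=\C(Y,-)$. The evaluation $F\mapsto(F(m))_{m\in\M}$, defined on
all functors $\C\to\Chains\A$, has the left adjoint
$(V_m)\mapsto\bigoplus_m h_m\cdot V_m$. The standard construction of the
resulting cotriple is
$$
B_nF(X)=\bigoplus_{m_0\to\dots\to m_n\to X}F(m_0),\qquad m_i\in\M .
$$
Let $BF=\Tot B_\bullet F$, and let $\rho F$ be the cone of the
augmentation $BF\to F$.

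\begin{definition}
A functor $F$ is \emph{presentable} if $\rho F(X)\in\Gamma$ for all $X$.
A functor $F$ in non-negative degrees is \emph{acyclic on models} if
$F\to H_0F$ is an $\M$-equivalence. For a monoidal functor, both notions
refer to the underlying functor.
\end{definition}

\begin{lemma}\label{presentable}
\begin{enumerate}
\item $BF\to F$ is a homotopy equivalence at each model.
\item Presentable functors are closed under weak equivalence, shifts,
cones, direct sums, retracts, and total complexes of double complexes with
columns indexed by $n\geq0$.
\item If $Y$ is a retract of a model, $h_Y\cdot V$ is presentable for
every complex $V$. Every functor $BF$ is presentable.
\item An $\M$-equivalence between presentable functors is a weak
equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The standard construction of an adjunction has an extra degeneracy after
the right adjoint is applied, and also on the image of the left adjoint.
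This gives (1), and the presentability of $h_m\cdot V$ for $m\in\M$. The
functor $B$ sends $\M$-equivalences to weak equivalences, by \ref{weak}.
This gives (4) and the first assertion of (2). The other operations in
(2) commute with $\rho$ and preserve $\Gamma$. Now (3) follows from (2).
\end{proof}

In particular, a non-negative functor is presentable if each of its terms
is a retract of a sum of functors $h_m\cdot V$. This is representability
in the sense of \cite{EM1}.

If $T:\C\to\mathbf{Sets}$ is a functor and $k$ is a ring, then
$\rho(k[T])(X)$ is a bounded below complex of free $k$-modules. It is
contractible as soon as it is acyclic, so the presentability of $k[T]$
does not depend on the acyclic class. For $V\in\Chains\A$ we have
\begin{equation}\label{coeff}
\rho(T\cdot V)\cong\rho(\Z[T])\otimes_\Z V\cong\rho(R[T])\otimes_RV .
\end{equation}

\section{Orbits and fixed points}

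In this section we introduce admissible models, and we show that the
presentability of a functor of orbits can be deduced from that of the
fixed points.

\subsection{Admissible models}
For a sequence $\um=(m_1,\dots,m_n)$ of models, $n\geq0$, put
$$
T_\um=\C(m_1\otimes\dots\otimes m_n,-),\qquad
\Sg_\um=\{\sigma\in\Sg_n: m_{\sigma(i)}=m_i\text{ for all }i\},
$$
where $\Sg_n$ is the symmetric group. The symmetry of $\C$ gives a right
action of $\Sg_\um$ on $T_\um$.

\begin{definition}
The set $\M$ is \emph{$R$-admissible} if, for every sequence $\um$:
\begin{itemize}
\item[{\sf(A1)}] $R[T_\um]$ is presentable;
\item[{\sf(A2)}] $\Fp[T_\um^H]$ is presentable for every prime $p$ not
invertible in $R$ and every non-trivial $p$-subgroup $H\subseteq\Sg_\um$.
\end{itemize}
We say that $\M$ is \emph{closed under products} if each
$m_1\otimes\dots\otimes m_n$, $n\geq0$, is a retract of a model.
\end{definition}

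By lemma \ref{presentable}, a set of models closed under products
satisfies {\sf(A1)}, so it is admissible over any $\mathbb Q$-algebra.
Condition {\sf(A2)} holds whenever the quotients
$(m_1\otimes\dots\otimes m_n)/H$ exist and are retracts of models, because
they represent the functors $T_\um^H$.

\begin{proposition}\label{top}
In $\Top$, with the cartesian product, the standard simplices are
$R$-admissible for every $R$.
\end{proposition}

\begin{proof}
A product of simplices is a convex polytope, on which any
$H\subseteq\Sg_\um$ acts affinely. The quotient $Y$ is a finite polyhedron
\cite[III.1]{Br}. It is contractible, since the radial contraction to the
barycentre is equivariant. Embed $Y$ as a subcomplex of a simplex
$\Delta^N$. The identity of $Y$ is homotopic to a constant map, so it
extends to $\Delta^N\to Y$ by the homotopy extension property. Thus $Y$ is
a retract of a model.
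\end{proof}

\subsection{Presentability of orbits}
For a finite group $G$, a right $G$-set $O$ and a complex $V$ with a left
action of $G$, write $O\otimes_GV$ for the coinvariants of $O\cdot V$.

\begin{proposition}\label{orbits}
Let $T$ be a functor from $\C$ to right $G$-sets. Suppose that $R[T]$ is
presentable, and that $\Fp[T^H]$ is presentable for every prime $p$ not
invertible in $R$ and every non-trivial $p$-subgroup $H\subseteq G$. Then
$T\otimes_GV$ is presentable, for every tensor category $\A$ over $R$,
every acyclic class, and every $V\in\Chains\A$ with an action of $G$.
\end{proposition}

\begin{proof}
By \eqref{coeff}, $T\cdot W$ is presentable for every complex $W$. This
settles the case of the trivial group.

\emph{Reduction to $p$-groups.} For a subgroup $P$, the transfer
$T\otimes_GV\to T\otimes_PV$ followed by the projection is multiplication
by $[G:P]$. Let $P$ run over the trivial subgroup and one Sylow
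$p$-subgroup for each prime divisor $p$ of $|G|$ which is not invertible
in $R$. The greatest common divisor of these indices is a unit of $R$.
Hence $T\otimes_GV$ is a retract of $\bigoplus_PT\otimes_PV$, and we may
assume that $G$ is a $p$-group, with $p$ not invertible in $R$.

\emph{Reduction to torsion coefficients.} Let $E\to\Z$ be a resolution by
free $\Z G$-modules, and let $V'$ be the cone of $E\otimes V\to V$. As a
complex without action, $V'$ is contractible. The functor
$T\otimes_G(E\otimes V)$ is a total complex whose columns are sums of
copies of $T\cdot V$, so it is presentable. It is therefore enough to
treat $T\otimes_GV'$.

Let $O$ be a $G$-set and $W=O\otimes_GV'$. We claim that $T^H\cdot W$ is
presentable for every subgroup $H$. We know this for $H=1$. Multiplication
by $|G|$ on $W$ factors, by the transfer, through the contractible complex
$O\cdot V'$, so it is null-homotopic. If $H\neq1$, then $\rho(\Z[T^H])(X)$
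is a bounded below complex of free abelian groups which is acyclic modulo
$p$, so multiplication by $|G|$ is a homotopy equivalence of it. On the
tensor product of these two complexes, $|G|$ is both null-homotopic and a
homotopy equivalence. The claim follows from \eqref{coeff}.

\emph{Resolution by fixed points.} Consider the cotriple on right $G$-sets
induced by the orbits,
$$
\mathbb E(O)=\bigsqcup_{H\subseteq G}O^H\times(H\backslash G),
$$
where $G$ acts on the second factors and the counit is $(x,Hg)\mapsto xg$.
The morphism
$$
\Tot\bigl(\mathbb E^{\bullet+1}(O)\otimes_GV'\bigr)\longrightarrow
O\otimes_GV'
$$
is a homotopy equivalence when $O$ is in the image of $\mathbb E$, by the
extra degeneracy. Choosing a point in each orbit exhibits any $O$ as a
retract of $\mathbb E(O)$, so it is a homotopy equivalence for all $O$.
Take $O=T(X)$. As $\mathbb E$ preserves disjoint unions, the $n$-th column
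on the left is, naturally in $X$,
$$
\bigoplus_{H\subseteq G}T(X)^H\cdot
\bigl(\mathbb E^n(H\backslash G)\otimes_GV'\bigr).
$$
It is presentable by the claim, and lemma \ref{presentable} (2) concludes
the proof.
\end{proof}

\section{An acyclic models theorem for symmetric monoidal functors}

We now construct a symmetric monoidal resolution, determine when it is
presentable, and deduce the acyclic models theorem.

\subsection{The resolution}\label{resolution}
The evaluation
$$
U:\Symon(\C,\Chains\A)\longrightarrow\Chains\A^{\M},\qquad
UF=(F(m))_{m\in\M},
$$
has a left adjoint $\Phi$. For $V=(V_m)$, put
$V_\um=V_{m_1}\otimes\dots\otimes V_{m_n}$. Then
\begin{equation}\label{free}
\Phi V=\bigoplus_{n\geq0}
\Bigl(\bigoplus_{\um\in\M^n}T_\um\cdot V_\um\Bigr)_{\Sg_n}
\cong\bigoplus_{[\um]}T_\um\otimes_{\Sg_\um}V_\um ,
\end{equation}
where $[\um]$ runs over the sequences up to permutation. The K\"unneth
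morphism concatenates sequences and takes the product of morphisms of
$\C$; the unit lies in the summand $n=0$. A family of morphisms
$V_m\to F(m)$ has a unique monoidal extension $\Phi V\to F$. On the
summand indexed by $f\in T_\um(X)$, it is
$$
V_\um\longrightarrow F(m_1)\otimes\dots\otimes F(m_n)
\xrightarrow{\ \kappa\ }F(m_1\otimes\dots\otimes m_n)
\xrightarrow{F(f)}F(X),
$$
which passes to the coinvariants because $F$ is symmetric.

Define
$$
QF=\Tot\bigl((\Phi U)^{\bullet+1}F\bigr).
$$
By \ref{tot}, $Q$ is an endofunctor of $\Symon(\C,\Chains\A)$ with an
augmentation $\varepsilon:Q\Rightarrow\id$. It preserves the functors in
non-negative degrees. After applying $U$ there is an extra degeneracy, so
$\varepsilon_F$ is a homotopy equivalence at each model.

\subsection{Existence of presentable resolutions}

\begin{theorem}\label{criterion}
The following conditions are equivalent.
\begin{itemize}
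\item[(a)] $\M$ is $R$-admissible.
\item[(b)] For every tensor category $\A$ over $R$, every acyclic class
and every $F\in\Symon(\C,\Chains\A)$, the functor $QF$ is presentable.
\item[(c)] For every tensor category $\A$ over $R$, with the
quasi-isomorphisms as weak equivalences, and every
$F\in\Symon(\C,\Chains\A)$, there is an $\M$-equivalence $F'\to F$ in
$\Symon(\C,\Chains\A)$ with $F'$ presentable.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (a). By \eqref{free} and proposition \ref{orbits}, every functor
$\Phi V$ is presentable. The columns of $QF$ are of this form, so (b)
holds. Clearly (b) implies (c).

Assume (c). Let $v$ be a projective object of $\A$, placed in degree $0$,
let $V_m=v$ for all $m$, and apply (c) to $F=\Phi V$. Since $F$ is
concentrated in degree $0$, the $0$-cycles of $F'(m)$ map onto $F(m)$. So
the canonical morphisms $v\to F(m)$ lift to morphisms of complexes
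$v\to F'(m)$, and by adjunction $F'\to F$ has a section. Thus $F$ is
presentable, and so is each summand
$T_\um\otimes_{\Sg_\um}v^{\otimes n}$. Taking $R$-modules and the empty
sequence gives {\sf(A1)} for $n=0$.

Let $n\geq1$ and let $N$ be an $R\Sg_n$-module. Define an $R$-linear
category $\B$ with objects $[0],\dots,[n]$, $Z$ and a zero object, by
$$
\B([i],[i])=R\Sg_i,\qquad \B(Z,Z)=R,\qquad \B([n],Z)=N,
$$
where $N$ is made a right module by inversion, and all other modules of
morphisms vanish. Let $[0]$ be a strict unit, let
$[i]\otimes[j]=[i+j]$ for $i+j\leq n$, with the block sum of permutations
and the block transposition as symmetry, and let all remaining products be
zero. This makes $\B$ symmetric monoidal. The $R$-linear functors from
$\B$ to $R$-modules, with the Day convolution \cite{D}, form a tensor
category $\A$. The object $v=\B([1],-)$ is projective and
$v^{\otimes n}=\B([n],-)$. Evaluation at $Z$ is exact, preserves colimits,
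and sends $v^{\otimes n}$ to $N$. Hence $T_\um\otimes_{\Sg_\um}N$ is a
presentable functor to $R$-modules.

Write $T=T_\um$. Let $H\subseteq\Sg_\um$ and let $N'$ be an $RH$-module.
For $N=R\Sg_n\otimes_{RH}N'$, the $R\Sg_\um$-module
$R\Sg_\um\otimes_{RH}N'$ is a direct summand of $N$. Therefore
\begin{equation}\label{allmodules}
T\otimes_HN'\ \text{ is presentable, for all $H$ and $N'$.}
\end{equation}
The case $H=1$, $N'=R$ is {\sf(A1)}.

Finally, let $H$ be a $p$-group, with $k=R/pR\neq0$. Let $N'$ be the
cokernel of $kH\to\bigoplus_{g\in H}kH$, $x\mapsto(xg-x)_g$. There is an
exact sequence of functors
$$
0\to k[T]^H\to k[T]\to\bigoplus_{g\in H}k[T]\to T\otimes_HN'\to0 .
$$
The last three terms are presentable by \eqref{allmodules}, and $\rho$ is
exact, so $k[T]^H$ is presentable. For an $H$-set $O$, the inclusion
$k[O^H]\subseteq k[O]^H$ has a retraction which discards the basis
elements that are not fixed (the Brauer map). This retraction is natural
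in $O$: if a non-trivial orbit is mapped to a fixed point, its sum is
mapped to a multiple of $p$. Thus $k[T^H]$ is presentable. It is a
non-empty direct sum of copies of $\Fp[T^H]$, which proves {\sf(A2)}.
\end{proof}

\subsection{The acyclic models theorem}
We state the formal part of the argument separately, as it will be used
again in section 6.

\begin{lemma}\label{formal}
Let $\X$ be a full subcategory of $\Symon(\C,\Chains\A)$. Suppose that
there are a functor $Q':\X\to\X$ with presentable values and a natural
$\M$-equivalence $\varepsilon:Q'\Rightarrow\id$. If $K\in\X$ is
presentable and $s:L\to N$ is an $\M$-equivalence in $\X$, then
$s_*:\Map_\X(K,L)\to\Map_\X(K,N)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
By lemma \ref{presentable} (4), $Q'$ sends $\M$-equivalences to weak
equivalences, and $\varepsilon_K$, $\varepsilon_{Q'F}$ and
$Q'\varepsilon_F$ are weak equivalences for all $F$. In particular, $Q'$
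and $\varepsilon$ descend to the localization. By the dual of
\cite[Proposition 5.2.7.4]{L}, an augmented endofunctor of an
$\infty$-category for which all $\varepsilon_{Q'F}$ and $Q'\varepsilon_F$
are invertible is right adjoint to the inclusion of its essential image,
with counit $\varepsilon$. That image contains $K$. Hence
$\Map(K,Q'F)\simeq\Map(K,F)$, naturally in $F$, and the result follows
because $Q's$ is a weak equivalence.
\end{proof}

\begin{theorem}\label{lifting}
Let $\M$ be $R$-admissible, and let $\A$ be a tensor category over $R$
with an acyclic class. Let $\X$ be $\Symon(\C,\Chains\A)$, or its full
subcategory of functors in non-negative degrees. If $K\in\X$ is
presentable and $s:L\to N$ is an $\M$-equivalence in $\X$, then
$$
s_*:\Map_\X(K,L)\longrightarrow\Map_\X(K,N)
$$
is a homotopy equivalence. In particular, every morphism $K\to N$ of
$\X[\Sigma^{-1}]$ has exactly one lifting to $L$ in that category.
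\end{theorem}

\begin{proof}
By \ref{resolution} and theorem \ref{criterion}, lemma \ref{formal}
applies to $Q$.
\end{proof}

\begin{corollary}\label{EM}
Let $\M$ be $R$-admissible, and let $\X$ be the category of symmetric
monoidal functors in non-negative degrees. If $K$ is presentable and $L$
is acyclic on models, then $\Map_\X(K,L)$ is equivalent to the discrete
set of monoidal transformations $H_0K\to H_0L$. If both are presentable
and acyclic on models, and $H_0K\cong H_0L$ as monoidal functors, then $K$
and $L$ are weakly equivalent in $\X$.
\end{corollary}

\begin{proof}
The theorem gives $\Map(K,L)\simeq\Map(K,H_0L)$. The functor $H_0$ is left
adjoint to the inclusion of the functors concentrated in degree $0$, and
sends weak equivalences to isomorphisms. The first assertion follows by
\ref{weak}. For the second, the morphisms
$$
K\longleftarrow QK\longrightarrow QH_0K\cong QH_0L\longleftarrow QL
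\longrightarrow L
$$
are $\M$-equivalences between presentable functors.
\end{proof}

\begin{remark}
The cotriple $\Phi U$ need not preserve weak equivalences. When $\C$ is
the trivial category it is the symmetric algebra, and over $\Z$ the
symmetric powers of a contractible complex may have homology. Only its
total complex $Q$ is homotopy invariant. For monoidal functors without
symmetry no coinvariants appear in \eqref{free}, and the proofs of
\ref{lifting} and \ref{EM} require only {\sf(A1)}.
\end{remark}

\section{Counterexamples}

In this section we show that theorem \ref{lifting} and its corollary fail
if {\sf(A2)} is omitted. We work with $R$-modules and quasi-isomorphisms,
and put $\X=\Symon(\C,\Chains R)$. Let $p$ be a prime which is not
invertible in $R$, and let $k=R/pR$. Let $\pi\subseteq\Sg_p$ be generated
by a $p$-cycle $\tau$, and put $\nu=1+\tau+\dots+\tau^{p-1}$.

\subsection{A secondary operation}
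Let $D$ be the acyclic complex of $R\pi$-modules with $D_0=R$, with $D_j$
free on a generator $x_j$ for $j\geq1$, and with
$$
dx_1=1,\qquad dx_{2i}=(\tau-1)x_{2i-1},\qquad dx_{2i+1}=\nu x_{2i}
\qquad(i\geq1).
$$
In the coinvariants $D_\pi$ we have $dx_{2i}=0$ and $dx_{2i+1}=px_{2i}$.
Let $D^+\subset D_\pi$ be the subcomplex spanned by the $x_j$ with
$j\geq2p$.

Fix an object $m$ and put $T=\C(m^{\otimes p},-)$. If $F\in\X$ and
$a\in F(m)$ is a $0$-cycle, the power $a^p\in F(m^{\otimes p})$ is
invariant under $\pi$. A \emph{defining system} for $a$ is an equivariant
chain map $\mu:D\to F(m^{\otimes p})$ with $\mu(1)=a^p$. For
$f\in T(X)^\pi$, the map $F(f)\mu$ factors through $D_\pi$. Restricting to
$D^+$, we obtain a natural transformation
$$
\theta(\mu):T^\pi\cdot D^+\longrightarrow F .
$$
Let $[\theta(\mu)]$ be its class in the derived category of functors from
$\C$ to $R$-modules. It depends only on the equivariant homotopy class of
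$\mu$. Let $\Theta(F)$ be the set of all pairs $([a],[\theta(\mu)])$,
where $[a]\in H_0F(m)$. It is a functor of $F$.

\begin{lemma}\label{bracket}
\begin{enumerate}
\item If $a,a'$ are homologous and $\mu$ is a defining system for $a$,
there is one, $\mu'$, for $a'$, with $[\theta(\mu')]=[\theta(\mu)]$.
\item $\Theta$ sends weak equivalences to bijections, so it is a functor
on $\X[\Sigma^{-1}]$.
\item Suppose that $H_jF(m^{\otimes p})=0$ for $j>0$. Then $a$ has a
defining system whenever $a^p$ is a boundary, and $[\theta(\mu)]$ depends
only on $[a]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $J$ be the free complex on $a,a'$ in degree $0$ and $b$ in degree
$1$, with $db=a'-a$. The hypothesis gives a chain map $J\to F(m)$, and
hence an equivariant one $J^{\otimes p}\to F(m^{\otimes p})$. Together
with $\mu$, it defines a map on the subcomplex
$D_0\otimes J^{\otimes p}+D\otimes a^{\otimes p}$ of
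$D\otimes J^{\otimes p}$. The quotient by this subcomplex,
$(D/D_0)\otimes(J^{\otimes p}/Ra^{\otimes p})$, is a bounded below acyclic
complex of free $R\pi$-modules. So the subcomplex is a direct summand, and
the map extends to $\tilde\mu:D\otimes J^{\otimes p}\to F(m^{\otimes p})$.
Put $\mu'(x)=\tilde\mu(x\otimes a'^{\otimes p})$.

Let $\bar J$ be the kernel of the augmentation $J^{\otimes p}\to R$. It is
a contractible complex of $R$-modules, concentrated in degrees
$0,\dots,p$. As $((D/D_0)\otimes\bar J)_\pi$ is acyclic,
$(D\otimes\bar J)_\pi$ has the homology of $\bar J_\pi$, which vanishes in
degrees greater than $p$. Since $D^+$ is free and lies in degrees greater
than $p$, the map
$$
D^+\longrightarrow(D\otimes\bar J)_\pi,\qquad
x\longmapsto x\otimes(a'^{\otimes p}-a^{\otimes p}),
$$
is null-homotopic. Composing a null-homotopy with the maps
$F(f)\tilde\mu$ gives a natural homotopy between $\theta(\mu)$ and
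$\theta(\mu')$.

(2) Let $g:F\to F'$ be a weak equivalence. It induces bijections on the
sets to which the two components of a pair belong, so $\Theta(g)$ is
injective. By (1), any element of $\Theta(F')$ comes from a defining system
$\mu'$ for a cycle of the form $g(a)$. The cone of $g$ is acyclic and
$D/D_0$ is free and bounded below. Hence one constructs, by induction on
the generators $x_j$, a defining system $\mu$ for $a$ and an equivariant
homotopy $g\mu\simeq\mu'$. So $\Theta(g)$ is surjective.

(3) The values $\mu(x_j)$ are chosen inductively. The difference of two
defining systems for $a$ is a chain map on $D/D_0$, which is free and lies
in positive degrees, so it is equivariantly null-homotopic. Now use (1).
\end{proof}

\subsection{Failure of the Eilenberg--MacLane theorem}

\begin{theorem}\label{finite}
Suppose that $R$ is not a $\mathbb Q$-algebra. There are a finite
symmetric monoidal category $\C$, a set of models closed under products,
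and non-negative symmetric monoidal functors $K^0,K^1:\C\to\Chains R$ such
that:
\begin{enumerate}
\item they have the same underlying functor, which is acyclic on models
and is, in each degree, a retract of a sum of functors $R[h_m]$,
$m\in\M$;
\item $H_0K^0=H_0K^1$ as symmetric monoidal functors;
\item in $\X[\Sigma^{-1}]$ they are not isomorphic, and no morphism
$K^0\to K^1$ induces the identity on $H_0$.
\end{enumerate}
Consequently, the conclusion of corollary \ref{EM} holds over $R$ for all
$\C$ and all $\M$ closed under products if, and only if, $R$ is a
$\mathbb Q$-algebra.
\end{theorem}

\begin{proof}
Let $p$ be the least prime not invertible in $R$. The objects of $\C$ are
$[0],\dots,[p]$, $Z$ and $\infty$. We set
$$
\C([n],[n])=\Sg_n,\qquad \C([p],Z)=\pi\backslash\Sg_p,
$$
and all other morphisms are identities. The object $[0]$ is a strict unit,
$[i]\otimes[j]=[i+j]$ for $i+j\leq p$, with the usual symmetry, and all
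remaining products are $\infty$. The models are the objects other than
$Z$.

Let $P\to k$ be a resolution of the trivial module by free
$R\Sg_p$-modules, with $P_0$ free on an element $e$ which maps to $1$.
Define
$$
K([n])=R\quad(n<p),\qquad K([p])=P,\qquad K(Z)=P_\pi,\qquad K(\infty)=0,
$$
with trivial actions for $n<p$. That is,
$$
K=\bigoplus_{n<p}h_{[n]}\otimes_{\Sg_n}R\ \oplus\
h_{[p]}\otimes_{\Sg_p}P .
$$
Since $n!$ is invertible for $n<p$, the functor $K$ has the properties in
(1).

Put $\bar e=\sum_{\sigma\in\Sg_p}\sigma e$. For $\lambda\in\{0,1\}$, let
$K^\lambda$ be $K$ with the following K\"unneth morphisms. The ring
$K([0])=R$ acts by scalars. For $i,j>0$, the morphism
$K([i])\otimes K([j])\to K([i+j])$ sends $1\otimes1$ to $1$ if $i+j<p$,
and to $\lambda\bar e$ if $i+j=p$. All the others have target $0$. These
morphisms are associative and unital. They are natural and symmetric
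because $\bar e$ is invariant. The image of $\bar e$ in $k$ is $p!=0$,
which proves (2).

Take $m=[1]$, so that lemma \ref{bracket} (3) applies to both functors. In
$K^0$ every $a\in K([1])$ has $a^p=0$, so $([a],0)\in\Theta(K^0)$. To
prove (3) it suffices to show that $([1],0)\notin\Theta(K^1)$. Indeed, no
morphism $K^0\to K^1$ can then be surjective on $H_0$ at the object $[1]$.

Let $\mu:D\to P$ be a defining system for $a=1$ in $K^1$, so
$\mu(1)=\bar e$. Let $P'$ be the periodic resolution of $k$ by free
$k\pi$-modules, with generators $e_j$ and
$$
de_{2i+1}=(\tau-1)e_{2i},\qquad de_{2i}=\nu e_{2i-1}.
$$
Choose an $R\pi$-linear chain map $\varphi:P\to P'$ over the identity of
$k$. Decomposing $\Sg_p$ into cosets of $\pi$, we find
$\varphi(\bar e)=(p-1)!\,\nu e_0=-\nu e_0$. Since $\nu=(\tau-1)^{p-1}$ in
$k\pi$, the formulas
$$
1\mapsto\nu e_0,\qquad x_{2i}\mapsto e_{2i},\qquad
x_{2i+1}\mapsto(\tau-1)^{p-2}e_{2i+1}
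$$
define an equivariant chain map $D\to P'$. It agrees with $-\varphi\mu$ on
$D_0$, so the two are equivariantly homotopic. Hence $\varphi$ sends the
class of $\mu(x_{2p})$ in $H_{2p}(P_\pi)$ to $-[e_{2p}]$, which generates
$H_{2p}(P'_\pi)=k\neq0$. If $f:[p]\to Z$ is the trivial coset, then
$f\tau=f$, and $K(f)$ is the projection $P\to P_\pi$. So $\theta(\mu)$ is
not zero in homology at $Z$, as required.

The last assertion follows, since over a $\mathbb Q$-algebra every set of
models closed under products is admissible.
\end{proof}

\subsection{A necessary condition for liftings}

\begin{theorem}\label{necessary}
Let $\M$ be closed under products. Suppose that
$\Fp[\C(m^{\otimes p},-)^\pi]$ is not presentable, for some model $m$ and
some prime $p$ not invertible in $R$. Then there are a presentable
$K\in\X$ and an $\M$-equivalence $L\to K$ in $\X$ which has no section in
$\X[\Sigma^{-1}]$.
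\end{theorem}

\begin{proof}
Put $\Phi_n=\C(m^{\otimes n},-)\otimes_{\Sg_n}k$. As in \ref{resolution},
$\bigoplus_n\Phi_n$ is a symmetric monoidal functor. Let
$\Lambda=\rho\Phi_p$, let $\iota:\Phi_p\to\Lambda$ be the inclusion in the
cone, and define
$$
K=\Phi_0\oplus\dots\oplus\Phi_{p-1},\qquad L=K\oplus\Lambda .
$$
In $L$, the product of $\Phi_i$ and $\Phi_j$ is the given one if $i+j<p$,
and its composite with $\iota$ if $i+j=p$. The summand $\Phi_0$ acts on
$\Lambda$ as it does on any functor to complexes of $k$-modules:
$u:\mathbf1\to X$ acts by $\Lambda(u\otimes\id)$, and similarly on the
right. All other products are zero. Then $L$ is symmetric monoidal, with
quotient $K=L/\Lambda$. For $n<p$, the functor $\Phi_n$ is a retract of
$k[\C(m^{\otimes n},-)]$, so $K$ is presentable. By lemma
\ref{presentable} (1), $\Lambda$ is acyclic at every retract of a model.
In particular, $L\to K$ is an $\M$-equivalence, and $L(m^{\otimes p})$ has
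no homology in positive degrees.

Let $a=\id_m\in\Phi_1(m)$. In $K$ we have $a^p=0$, so
$([a],0)\in\Theta(K)$. In $L$, choose a defining system $\mu$ for $a$ with
values in the acyclic complex $\Lambda(m^{\otimes p})$. If there were a
section, lemma \ref{bracket} would give $[\theta(\mu)]=0$. Choose $X$ such
that $\rho(\Fp[T^\pi])(X)$ is not acyclic, and write
$\hh(F)=H_*(\rho F(X))$. We shall prove that $\hh(\theta(\mu))\neq0$.

Put $\bar D=k\otimes_RD$, and consider the inclusions
$$
T^\pi\cdot\bar D_\pi\longrightarrow T\otimes_\pi\bar D\longleftarrow
T\otimes_\pi k .
$$
The first is a quasi-isomorphism, because $\pi$ acts freely outside the
fixed points and $\bar D$ is acyclic. The cokernel of the second is a
bounded below complex of copies of $k[T]$, so it is presentable. We obtain
an isomorphism
\begin{equation}\label{smith}
\hh(\Fp[T^\pi])\otimes_{\Fp}H_*(\bar D_\pi)\cong\hh(T\otimes_\pi k).
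\end{equation}
Let $W\cong\Fp^\times$ be the quotient by $\pi$ of its normalizer in
$\Sg_p$. Then \eqref{smith} is $W$-equivariant for the diagonal action on
the left. To see this, replace $D$ by the augmented complex of a free
resolution of $R$ over the normalizer, which is $\pi$-homotopy equivalent
to $D$ under $D_0$.

The transformation $\theta(\mu)$ factors through
$T\otimes_\pi\bar D\to\Lambda$, $f\otimes x\mapsto\Lambda(f)\mu(x)$. On
$T\otimes_\pi k$, the latter is the projection
$\mathrm{pr}:T\otimes_\pi k\to\Phi_p$ followed by $\iota$. Moreover
$\hh(\iota)$ is bijective, as $B\Phi_p$ is presentable. So it suffices to
find a class in $\hh(T^\pi\cdot D^+)$ whose image in \eqref{smith} is not
annihilated by $\hh(\mathrm{pr})$.

The composite of $\mathrm{pr}$ with the transfer is
$[f]\mapsto\sum_{\sigma\in\Sg_p/\pi}[f\sigma]$. The cosets fixed by left
multiplication by $\pi$ are the elements of $W$. Each free orbit of cosets
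contributes a map which factors through $k[T]$, and $\hh(k[T])=0$. Hence
the kernel of $\hh(\mathrm{pr})$ is annihilated by $\sum_{w\in W}w$.

Since $W$ is cyclic of order $p-1$, there is a non-zero eigenvector
$t\in\hh_q(\Fp[T^\pi])$ of $W$, for some $q$. The automorphism
$\tau\mapsto\tau^r$ acts by $r^i$ on
$H_{2i}(\bar D_\pi)\cong H_{2i-1}(\pi;k)$. So we can choose $i\geq p$ such
that $t\otimes x_{2i}$ is invariant. Represent $t$ by a chain $c$ of
$\rho(\Z[T^\pi])(X)$, with $dc=pc'$. Then
$$
c\otimes x_{2i}+(-1)^qc'\otimes x_{2i+1}
$$
is a cycle of $\rho(T^\pi\cdot D^+)(X)$. If we apply $\sum_ww$ to its image
in \eqref{smith}, the component of bidegree $(q,2i)$ is
$(p-1)\,t\otimes x_{2i}\neq0$. This completes the proof.
\end{proof}

\begin{example}\label{ssets}
Let $\C$ be the category of simplicial sets, with the finite products of
standard simplices as models, and take $m=\Delta[2]$. Then $T^\pi=h_Y$,
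where $Y=\Delta[2]^p/\pi$. If $\Fp[h_Y]$ were presentable, the vanishing
of $H_0(\rho\Fp[h_Y](Y))$ would make $Y$ a retract of a model, and an edge
of $Y$ would be determined by its endpoints. But for the vertices
$u=(1,0,\dots,0)$ and $v=(2,1,\dots,1)$, the edges $u\to v$ and
$u\to\tau v$ have distinct images in $Y$, with the same endpoints. So, in
contrast with proposition \ref{top}, the conclusion of theorem
\ref{lifting} holds for these models only over $\mathbb Q$-algebras.
\end{example}

\section{Application: uniqueness of singular chains}

In this section we apply the main result to homotopy invariant functors
with values in $\Chains R$, for any acyclic class. For these functors the
models can be enlarged, so that no admissibility hypothesis remains.

\subsection{Homotopy invariant functors}\label{invariant}
Let $\C$ be a category with finite products, and $\Delta^\bullet$ a
cosimplicial object of $\C$ such that $\Delta^0=*$ is terminal. Let
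$i_0,i_1:*\to I=\Delta^1$ be the two vertices. An object $Y$ is
\emph{contractible} if there is a morphism $h:I\times Y\to Y$ which is the
identity at $i_1$ and factors through $*$ at $i_0$. We assume that all the
$\Delta^n$ are contractible, and we take them as models. The examples
include topological spaces, simplicial sets and semi-algebraic sets. They
also include smooth manifolds and schemes, where $\Delta^n$ is the affine
hyperplane $t_0+\dots+t_n=1$.

A symmetric monoidal functor $F$ is \emph{homotopy invariant} if the two
images of the unit $1\in F(*)$ in $H_0F(I)$ coincide. Let $\mathcal H$ be
the full subcategory of such functors. If $F\in\mathcal H$ and $Y$ is
contractible, then $F(Y)\to F(*)$ is a homotopy equivalence. Indeed, if
$d\gamma=F(i_1)1-F(i_0)1$, the required homotopy is
$y\mapsto F(h)\kappa(\gamma\otimes y)$.

Let $\mathbf{Com}$ be the category of commutative monoids in $\Chains R$,
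that is, of commutative \emph{dg} algebras. For $A\in\mathbf{Com}$, the
functor of singular chains
$$
S_*(X;A)=\Tot\bigl(\C(\Delta^\bullet,X)\cdot A\bigr)
$$
is symmetric monoidal, homotopy invariant and presentable. The
augmentation $S_*(*;A)\to A$ is a morphism of algebras and a homotopy
equivalence. The evaluation $\mathcal H\to\mathbf{Com}$, $F\mapsto F(*)$,
is left adjoint to the formation of the constant functor $cA$, and the
unit $F\to cF(*)$ is a homotopy equivalence at every contractible object.

\subsection{The universal property}

\begin{theorem}\label{universal}
In the situation of \ref{invariant}, the following hold over any ring $R$.
\begin{enumerate}
\item For $A\in\mathbf{Com}$ and $F\in\mathcal H$, evaluation at the point
induces an equivalence
$$
\Map_{\mathcal H}(S_*(-;A),F)\simeq\Map_{\mathbf{Com}}(A,F(*)).
$$
In particular, $\Map_{\mathcal H}(S_*(-;R),F)$ is contractible.
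\item Every presentable $F\in\mathcal H$ is joined to $S_*(-;F(*))$ by a
chain of weak equivalences in $\mathcal H$, natural in $F$. Thus the
homotopy theory of presentable objects of $\mathcal H$ is equivalent to
that of commutative dg algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\widehat\C$ be the category of those presheaves of sets on $\C$ which
are small colimits of representable ones. It is locally small and
cocomplete. It has finite products, which extend those of $\C$ and
preserve colimits in each variable. Starting from the $\Delta^n$, form
repeatedly all quotients $(m_1\times\dots\times m_n)/H$, with
$H\subseteq\Sg_\um$. We obtain a set of models $\widehat\M$ in
$\widehat\C$, which is admissible by construction. Its members are
contractible: if the same contraction is chosen for equal factors, the
diagonal contraction of a product is equivariant, and it descends to the
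quotient. Let $\widehat Q$ be the resolution \ref{resolution} for
$(\widehat\C,\widehat\M)$.

For $F\in\mathcal H$, let $\widehat F$ be its colimit preserving extension
to $\widehat\C$. The K\"unneth morphisms extend uniquely, so $\widehat F$
is symmetric monoidal and homotopy invariant. Put $A=F(*)$, and let
$\widehat S$ be the functor $S_*(-;A)$ of the category $\widehat\C$. By
\ref{invariant}, the morphisms $\widehat F\to cA\leftarrow\widehat S$ are
$\widehat\M$-equivalences, and $\widehat S$ is presentable for
$\widehat\M$. By theorem \ref{criterion} and lemma \ref{presentable} (4),
the morphisms
\begin{equation}\label{chain}
\widehat Q\widehat F\longrightarrow\widehat Q(cA)\longleftarrow
\widehat Q\widehat S\longrightarrow\widehat S
\end{equation}
are weak equivalences. They are natural in $F$.

Let $Q'F$ be the restriction of $\widehat Q\widehat F$ to $\C$. By
\eqref{chain}, it is weakly equivalent to $S_*(-;F(*))$. So it belongs to
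$\mathcal H$, and it is presentable for the original models $\Delta^n$.
The augmentation $Q'F\to F$ is a homotopy equivalence at each $\Delta^n$.
When $F$ is presentable it is therefore a weak equivalence, which proves
(2).

Moreover, lemma \ref{formal} applies to $\mathcal H$ and $Q'$. Using it
for $F\to cF(*)$, and then the adjunction of \ref{invariant}, we obtain
\begin{align*}
\Map(S_*(-;A),F)&\simeq\Map(S_*(-;A),cF(*))\\
&\simeq\Map(S_*(*;A),F(*))\simeq\Map(A,F(*)).
\end{align*}
The initial object $R$ of $\mathbf{Com}$ remains initial in the
localization, by \ref{weak}. This proves (1).
\end{proof}

\subsection{Homology theories}
Take $\C=\Top$, with the quasi-isomorphisms. We say that
$F:\Top\to\Chains R$ is a \emph{homology theory} if it sends weak homotopy
equivalences to quasi-isomorphisms, $F(\emptyset)$ is acyclic, and the
homology of the cones of $F(Y)\to F(X)$, for CW pairs $(X,Y)$, satisfies
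excision and additivity. A symmetric monoidal homology theory is
\emph{ordinary} if the unit $R\to F(*)$ is a quasi-isomorphism.

\begin{corollary}\label{ES}
Every symmetric monoidal homology theory $F$ is weakly equivalent to
$S_*(-;F(*))$ in $\Symon(\Top,\Chains R)$. If $F$ is ordinary, it is
weakly equivalent to $S_*(-;R)$, and the space of equivalences between
them in the localization of $\mathcal H$ is contractible.
\end{corollary}

\begin{proof}
As $F(I)\to F(*)$ is a quasi-isomorphism, $F$ is homotopy invariant. By
\eqref{chain}, $Q'F$ is also a homology theory, and $Q'F\to F$ is a
quasi-isomorphism at the point. A transformation of additive homology
theories which is an isomorphism at the point is an isomorphism on CW
complexes \cite{Mi}. By CW approximation, $Q'F\to F$ is a weak
equivalence. Hence $F$ is presentable, and theorem \ref{universal}
applies.
\end{proof}

\begin{example}
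Let $C^{ord}_n$ be the quotient of $R[h_{I^n}]$ by the degenerate cubes
and by the signed action of $\Sg_n$. These modules form a symmetric
monoidal functor $C_*^{ord}$, see \cite[\S 6.3]{GNPR1}. It is homotopy
invariant, and $C_*^{ord}(*)=R$. Let $e_i$ be the operator on cubes which
sets the $i$-th coordinate equal to $0$. The idempotent $\prod_i(1-e_i)$
commutes with $\Sg_n$, and its kernel is spanned by the degenerate cubes.
So $C_n^{ord}$ is a retract of $h_{I^n}\otimes_{\Sg_n}\mathrm{sgn}$, which
is presentable for every acyclic class by propositions \ref{top} and
\ref{orbits}. Theorem \ref{universal} thus recovers the equivalence of
$C_*^{ord}$ and $S_*$ proved in \cite{GNPR1}, with the simplices as the
only models, and shows that it is unique up to a contractible choice.
\end{example}

\section{Application to operads}

\subsection{Chain operads}
A symmetric monoidal functor, applied componentwise, sends operads to
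operads, and a monoidal weak equivalence induces a natural weak
equivalence between the results. The same is true for coloured, cyclic and
modular operads, and for commutative monoids. Corollary \ref{ES} therefore
gives the following statement, in which no freeness is required of the
actions of the symmetric groups.

\begin{theorem}
Let $R$ be any commutative ring, and let $F:\Top\to\Chains R$ be an
ordinary symmetric monoidal homology theory. For every topological operad
$P$ (possibly coloured, cyclic or modular), the dg operads $F(P)$ and
$S_*(P;R)$ are joined by a chain of quasi-isomorphisms, natural in $P$. In
particular, the formality of $F(P)$ does not depend on the choice of $F$.
\qed
\end{theorem}

\begin{thebibliography}{GNPR2}

\bibitem[B]{B} M. Barr, \emph{Acyclic models}, Canad. J. Math. 48 (1996),
258--273.

\bibitem[BB]{BB} M. Barr and J. Beck, \emph{Acyclic models and triples},
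Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966,
336--343.

\bibitem[Br]{Br} G. E. Bredon, \emph{Introduction to compact
transformation groups}, Academic Press, 1972.

\bibitem[CH]{CH} J. Cirici and G. Horel, \emph{Mixed Hodge structures and
formality of symmetric monoidal functors}, arXiv:1703.06816.

\bibitem[Ci]{Ci} D.-C. Cisinski, \emph{Higher categories and homotopical
algebra}, Cambridge University Press, 2019.

\bibitem[D]{D} B. Day, \emph{On closed categories of functors}, Lecture
Notes in Math. 137, Springer, 1970, 1--38.

\bibitem[DK]{DK} W. G. Dwyer and D. M. Kan, \emph{Simplicial localizations
of categories}, J. Pure Appl. Algebra 17 (1980), 267--284.

\bibitem[EM1]{EM1} S. Eilenberg and S. MacLane, \emph{Acyclic models},
Amer. J. Math. 75 (1953), 189--199.

\bibitem[EM2]{EM2} S. Eilenberg and S. MacLane, \emph{On the groups
$H(\Pi,n)$, I}, Ann. of Math. 58 (1953), 55--106.

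\bibitem[El]{El} A. D. Elmendorf, \emph{Systems of fixed point sets},
Trans. Amer. Math. Soc. 277 (1983), 275--284.

\bibitem[FC]{FC} O. Flynn-Connolly, \emph{An obstruction theory for
strictly commutative algebras in positive characteristic},
arXiv:2404.16681.

\bibitem[GP]{GP} N. Gadish and D. Petersen, \emph{Correction to: ``A
spectral sequence for stratified spaces and configuration spaces of
points''}, arXiv:2007.00367.

\bibitem[GNPR1]{GNPR1} F. Guill\'en Santos, V. Navarro, P. Pascual and
A. Roig, \emph{Monoidal functors, acyclic models and chain operads},
Canad. J. Math. 60 (2008), 348--378. Numbering as in arXiv:math/0506624.

\bibitem[GNPR2]{GNPR2} F. Guill\'en, V. Navarro, P. Pascual and A. Roig,
\emph{A Cartan--Eilenberg approach to homotopical algebra}, J. Pure Appl.
Algebra 214 (2010), 140--164.

\bibitem[H]{H} V. Hinich, \emph{Rectification of algebras and modules},
Doc. Math. 20 (2015), 879--926.

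\bibitem[L]{L} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Studies
170, Princeton University Press, 2009.

\bibitem[Ma]{Ma} M. A. Mandell, \emph{Cochain multiplications}, Amer. J.
Math. 124 (2002), 547--566.

\bibitem[Mi]{Mi} J. Milnor, \emph{On axiomatic homology theory}, Pacific
J. Math. 12 (1962), 337--341.

\bibitem[WY]{WY} D. White and D. Yau, \emph{Right Bousfield localization
and operadic algebras}, arXiv:1512.07570.

\end{thebibliography}

\end{document}
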